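\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Pol}{\mathscr{P}}
\newcommand{\Lp}{\mathrm{L}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\Ma}{\mathtt{M}_a}
\newcommand{\Mg}{\mathtt{M}_g}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Span}{Span}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}
\renewcommand{\theassumption}{H\arabic{assumption}}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

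\title[Isospectrality of non-local OU operators]{A short proof of the
isospectrality of non-local Ornstein--Uhlenbeck operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Sarkar proved that the eigenvalues of an ergodic L\'evy-driven
Ornstein--Uhlenbeck operator in $L^p$ of its invariant distribution, and their
multiplicities, depend only on the drift matrix, provided the noise has all
moments and a non-degenerate Gaussian component. We give a short, elementary
proof. Taylor's formula and a truncation show that the semigroup brings every
$L^p$ function close to the polynomials of degree less than $k$, at an
exponential rate proportional to $k$. Hence generalized eigenfunctions are
polynomials, and the rest is linear algebra. Neither Sobolev regularity nor the
spectral theory of diffusions is used. A variant of the argument shows that the
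Gaussian component can be replaced by the Hartman--Wintner condition.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $B$ be a real $d\times d$ matrix with eigenvalues
$-\lambda_1,\dots,-\lambda_d$, repeated according to multiplicity, and let
$\Sigma$ be symmetric and nonnegative definite. If $\re\lambda_j>0$ for all $j$,
the classical Ornstein--Uhlenbeck (OU) operator
\[
 \tfrac12\tr(\Sigma\nabla^2)+\langle Bx,\nabla\rangle
\]
generates a diffusion with a Gaussian equilibrium. This equilibrium has a
density when the matrices
\[
 \Sigma_t=\int_0^t e^{sB}\Sigma e^{sB^*}\,ds,\qquad t>0,
\]
are invertible. In that case Metafune, Pallara and Priola \cite{MPP} showed that
for $1<p<\infty$ the spectrum in $\Lp^p$ of the equilibrium is
\[
 \N(\lambda)=\{-\langle n,\lambda\rangle: n\in\N_0^d\},
 \qquad \lambda=(\lambda_1,\dots,\lambda_d).
\]
An extension to infinite dimensions, by second quantization, is due to van
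Neerven \cite{vN}.

Adding jumps with L\'evy measure $\Pi$ gives the \emph{L\'evy-OU operator}
\begin{align*}
 Au(x)={}&\tfrac12\tr(\Sigma\nabla^2u(x))+\langle Bx,\nabla u(x)\rangle\\
 &+\int_{\R^d}\bigl[u(x+y)-u(x)
   -\langle\nabla u(x),y\rangle\mathbf 1_{\{|y|\le1\}}\bigr]\Pi(dy).
\end{align*}
It generates the solution of $dX_t=BX_t\,dt+dZ_t$, where $Z$ is the L\'evy
process with exponent
\[
 \Psi(\xi)=-\tfrac12\langle\Sigma\xi,\xi\rangle
 +\int_{\R^d}\bigl(e^{\ii\langle\xi,y\rangle}-1
   -\ii\langle\xi,y\rangle\mathbf 1_{\{|y|\le1\}}\bigr)\Pi(dy).
\]
The following hypothesis is always in force.

\begin{assumption}[Ergodicity]\label{H1}
$\re\lambda_j>0$ for all $j$, and $\int_{\{|y|>1\}}\log|y|\,\Pi(dy)<\infty$.
\end{assumption}

The process then has a unique invariant distribution $\mu$ \cite{SY}. Sarkar
\cite[Theorems 4.1 and 4.2]{Sarkar} discovered that jumps do not move the
eigenvalues. If $\Pi$ has all moments at infinity and the $\Sigma_t$ are
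invertible, the point spectrum of $A$ in $\Lp^p(\mu)$ is again $\N(\lambda)$,
and the multiplicities are those of $L=\langle Bx,\nabla\rangle$ acting on
polynomials.

\subsection{Our contribution}

\subsubsection*{A short proof}
We reprove these two theorems. The proof in \cite{Sarkar}, the only one we know
of, has an analytic part modelled on \cite{MPP}. It shows that the semigroup
maps $\Lp^p(\mu)$ into weighted Sobolev spaces of every order, using a
small-time estimate of Seidman. It then derives decay estimates in those spaces
and treats Jordan chains by induction. A second part intertwines $A$ with a
diffusion OU operator and imports the compactness of the diffusion semigroup and
spectral results from \cite{MPP}.

We use none of these steps. The first part is replaced by one elementary
inequality, Proposition~\ref{prop:approx}. The comparison with a diffusion is
replaced by one application of H\"older's inequality. From the literature we
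take only the Mehler formula and basic facts on infinitely divisible laws, all
stated in \S\ref{sec:prelim}. The results of \cite{Sarkar} on normality,
spectral expansions and compactness are not considered here.

\subsubsection*{Removing the Gaussian component}
In Theorem~\ref{thm:HW} we obtain the same point spectrum and multiplicities
when $\mu$ satisfies only the Hartman--Wintner condition, which allows
$\Sigma=0$. Polynomial eigenfunctions were constructed in this setting in
\cite{Sarkar}. That there are no others appears to be new.

\subsection{Use of polynomial approximation}
The difficulty is to show that an eigenfunction, known only to lie in
$\Lp^p(\mu)$, is a polynomial. Instead of differentiating it, we measure its
$\Lp^1(\mu)$-distance to the polynomials of degree less than $k$. Along the
semigroup, this distance is multiplied by exactly $e^{t\re\theta}$ for an
eigenfunction with eigenvalue $\theta$. For every function in $\Lp^p(\mu)$ it is
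$O(\|e^{tB}\|^{k(1-1/p)})$. For large $k$ these two statements force the
distance to be zero.

Several ingredients are borrowed. The reduction to polynomials, and the idea of
exploiting the factor $\|e^{tB}\|^k$ attached to order $k$, come from
\cite{MPP}. The intertwining of $A$ with $L$ in \S\ref{sec:intertwining} is
Sarkar's, as is the use of derivatives of $\mu$ as co-eigenfunctions; see
\cite{BP} for a similar observation on self-similar measures. The triangular
form of $L$ is standard, and we order monomials as in \cite{CCS}. Our
approximation argument combines the usual truncation of real interpolation with
reasoning familiar from Liouville theorems (compare \cite{Kuhn}). Whatever we
need from these sources is proved below.

After fixing notation and hypotheses, we state the results in \S\ref{sec:main}
and illustrate them in \S\ref{sec:examples}. The proof of Sarkar's theorems
occupies \S\ref{sec:prelim}--\S\ref{sec:proofs}. The extension is proved in
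\S\ref{sec:HW}.

\section{Notation}

Functions are complex valued, $\langle z,w\rangle=\sum_j z_jw_j$ is bilinear on
$\C^d$, and $B^*$ is the transpose of $B$. We write $\Pol$ for the polynomials
on $\R^d$, $\Pol_k$ for those of degree at most $k$, and $\|\cdot\|_p$ for the
norm of $\Lp^p(\mu)$. Always $1<p<\infty$ and $1/p+1/p'=1$. We put
$e_\xi(x)=e^{\ii\langle\xi,x\rangle}$ and $\widehat\nu(\xi)=\int e_\xi\,d\nu$.
A \emph{trigonometric polynomial} is an element of
$\Span\{e_\xi:\xi\in\R^d\}$.

The spectrum and point spectrum of an operator $T$ are $\sigma(T)$ and
$\sigma_p(T)$. A \emph{generalized eigenfunction} is an element of
$\ker(T-\theta)^r$ for some $\theta\in\C$ and $r\ge1$. The algebraic and
geometric multiplicities are
\[
 \Ma(\theta,T)=\dim\bigcup_{r\ge1}\ker(T-\theta)^r,\qquad
 \Mg(\theta,T)=\dim\ker(T-\theta).
\]
The operator $L=\langle Bx,\nabla\rangle$ always acts on $\Pol$. Constants $C$
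may change from line to line, but never depend on $t$.

\section{Assumptions}

We keep the labels used in \cite{Sarkar}.

\begin{assumption}[Moments]\label{H2}
$\int_{\{|y|>1\}}|y|^m\,\Pi(dy)<\infty$ for every $m\ge1$.
\end{assumption}

\begin{assumption}[Hartman--Wintner condition]\label{H3}
$\log|\widehat\mu(\xi)|/\log(1+|\xi|)\to-\infty$ as $|\xi|\to\infty$.
\end{assumption}

\begin{assumption}[Non-degenerate Gaussian component]\label{H4}
$\Sigma_t$ is invertible for every $t>0$.
\end{assumption}

We call $\mu$ \emph{full} if it is not carried by an affine hyperplane. Note
that \ref{H4} implies \ref{H3}, and that under \ref{H3} the measure $\mu$ has a
density and so is full.

\section{Main Results}\label{sec:main}

Let $(P_t)_{t\ge0}$ be the transition semigroup of the process and $A_p$ its
generator in $\Lp^p(\mu)$, where $1<p<\infty$.

\subsection{The spectrum}

\begin{theorem}[Sarkar]\label{thm:spectrum}\leavevmode
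\begin{enumerate}
\item Under \ref{H2}, if $\mu$ is full, $\N(\lambda)\subseteq\sigma_p(A_p)$.
\item Under \ref{H4}, $\N(\lambda)\subseteq\sigma(A_p)$.
\item Under \ref{H2} and \ref{H4}, $\sigma_p(A_p)=\N(\lambda)$, and every
generalized eigenfunction of $A_p$ is a polynomial.
\end{enumerate}
\end{theorem}

Fullness is not listed in \cite[Theorem 4.1(1)]{Sarkar}, but it is used there
implicitly, when $\Pol$ is regarded as a subspace of $\Lp^p(\mu)$. Without it
the statement can fail. Example~\ref{ex:degenerate} shows this and says what
holds in its place.

\subsection{Multiplicities of eigenvalues}

\begin{theorem}[Sarkar]\label{thm:mult}
Under \ref{H2} and \ref{H4}, every $\theta\in\N(\lambda)$ satisfies
\begin{align*}
 \Ma(\theta,A_p)&=\Ma(\theta,L)
   =\#\{n\in\N_0^d:-\langle n,\lambda\rangle=\theta\},\\
 \Mg(\theta,A_p)&=\Mg(\theta,L).
\end{align*}
The two multiplicities agree at every $\theta\in\N(\lambda)$ if and only if $B$
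is diagonalizable over $\C$.
\end{theorem}

\subsection{Operators without a Gaussian component}

\begin{theorem}\label{thm:HW}
Theorem~\ref{thm:spectrum}(3) and Theorem~\ref{thm:mult} remain true with
\ref{H3} in place of \ref{H4}.
\end{theorem}

\section{Examples}\label{sec:examples}

\begin{example}[Degenerate noise]\label{ex:degenerate}
If $\Sigma=0$ and $\Pi=0$, then \ref{H2} holds, but $\mu=\delta_0$ and $A_p=0$.
Less trivially, let $B=\diag(-1,-\sqrt2)$, $\Sigma=\diag(1,0)$ and $\Pi=0$. Then
$\mu$ lives on the first axis and $A_p$ is a one-dimensional OU operator. Its
point spectrum is $-\N_0$, which misses $-\sqrt2\in\N(\lambda)$.

In general, let $a+V$ be the affine hull of $\supp\mu$. By
\eqref{eq:invariance} below, the maps $x\mapsto e^{tB}x+y$ with
$y\in\supp\mu_t$ preserve $a+V$, and so $BV\subseteq V$. The proof of
Theorem~\ref{thm:spectrum}(1), carried out on $a+V$, gives the same inclusion
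with $\lambda$ replaced by the eigenvalues of $-B|_V$.
\end{example}

\begin{example}[Pure jump noise]
Let $d=1$, $B=-1$ and $\Sigma=0$, and let $\Pi$ satisfy \ref{H2} with
$\Pi((0,\infty))=\infty$. The L\'evy measure of $\mu$ has density
$\Pi((y,\infty))/y$ for $y>0$. For each $N$ there is therefore an
$\varepsilon>0$ such that
\[
 -\log|\widehat\mu(\xi)|\ge N\int_0^\varepsilon\frac{1-\cos\xi y}{y}\,dy
 \sim N\log|\xi|\qquad(|\xi|\to\infty).
\]
So \ref{H3} holds although \ref{H4} fails. By Theorem~\ref{thm:HW},
$\sigma_p(A_p)=-\N_0$ and all eigenvalues are algebraically simple.
\end{example}

\section{Preliminaries on L\'evy-OU semigroups}\label{sec:prelim}

We use the following description of the semigroup \cite{SY}. For
$0\le t\le\infty$ there is an infinitely divisible law $\mu_t$ with
\[
 \widehat\mu_t(\xi)=\exp\int_0^t\Psi(e^{sB^*}\xi)\,ds .
\]
Its Gaussian covariance is $\Sigma_t$ and its L\'evy measure is
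$\Pi_t(E)=\int_0^t\Pi(e^{-sB}E)\,ds$. Moreover $\mu=\mu_\infty$, and the Mehler
formula holds:
\begin{equation}\label{eq:mehler}
 P_tf(x)=\int f(e^{tB}x+y)\,\mu_t(dy).
\end{equation}
Splitting the integral that defines $\widehat\mu$ at $s=t$ gives
\begin{equation}\label{eq:invariance}
 \widehat\mu(\xi)=\widehat\mu_t(\xi)\,\widehat\mu(e^{tB^*}\xi).
\end{equation}
In other words, $e^{tB}x+y$ has law $\mu$ under $\mu(dx)\mu_t(dy)$. Hence
\eqref{eq:mehler} defines a contraction on $\Lp^1(\mu)$ and on $\Lp^p(\mu)$. By
\ref{H1} we can fix $\omega>0$ with $\|e^{tB}\|\le Ce^{-\omega t}$ for $t\ge0$.

Under \ref{H4}, let $\gamma$ be the centred Gaussian law with covariance
$\Sigma_1$, and let $g$ be its density. For $t\ge1$ the matrix
$\Sigma_t-\Sigma_1$ is nonnegative definite, so there are probability measures
$\rho_t$ with
\begin{equation}\label{eq:factor}
 \mu_t=\gamma*\rho_t,\qquad 1\le t\le\infty.
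\end{equation}

\begin{lemma}\label{lem:embed}
Under \ref{H2}, each $\mu_t$ with $0\le t\le\infty$ has moments of all orders.
If $\mu$ is full, no nonzero polynomial vanishes $\mu$-almost everywhere.
\end{lemma}

\begin{proof}
An infinitely divisible law has a finite absolute moment of order $m$ if its
L\'evy measure integrates $|y|^m$ over $\{|y|>1\}$ \cite[Theorem 25.3]{Sato}.
For $m\ge2$,
\[
 \int|y|^m\,\Pi_t(dy)\le\int_0^\infty\|e^{sB}\|^m\,ds\int|y|^m\,\Pi(dy)<\infty .
\]

The second claim is clear when $\mu$ has a density, so the following argument
is needed only for Theorem~\ref{thm:spectrum}(1). Suppose that $q$ has degree
$k\ge1$ and vanishes on $\supp\mu$. Write $\mu=\nu^{*k}$, let $K=\supp\nu$ and
fix $a\in K$. Sums of $k$ points of $K$ lie in $\supp\mu$. The $k$-th
differences of $q$ equal its $k$-th derivatives, so for $v_1,\dots,v_k\in K-a$,
\[
 \partial_{v_1}\cdots\partial_{v_k}q
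 =\sum_{J\subseteq\{1,\dots,k\}}(-1)^{k-|J|}\,
   q\Bigl(ka+\sum_{j\in J}v_j\Bigr)=0 .
\]
Since $\mu$ is full, $K-a$ spans $\R^d$. Thus all derivatives of $q$ of order
$k$ vanish, a contradiction.
\end{proof}

Under \ref{H2} and fullness we may therefore regard $\Pol$ as a subspace of
$\Lp^p(\mu)$.

\section{Intertwining on polynomials}\label{sec:intertwining}

\begin{lemma}\label{lem:L}
The eigenvalues of $L$ form the set $\N(\lambda)$, and
\[
 \Ma(\theta,L)=\#\{n\in\N_0^d:-\langle n,\lambda\rangle=\theta\}<\infty .
\]
One has $\Ma(\theta,L)=\Mg(\theta,L)$ for all $\theta$ if and only if $B$ is
diagonalizable.
\end{lemma}

\begin{proof}
On linear forms $L$ acts as $B^*$. Choose a basis $z_1,\dots,z_d$ of the complex
linear forms such that $Lz_j+\lambda_jz_j\in\Span\{z_i:i<j\}$. The monomials
$z^n$ form a basis of $\Pol$. By the Leibniz rule,
$Lz^n+\langle n,\lambda\rangle z^n$ is a combination of monomials $z^m$ of the
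same degree with $\sum_j jm_j<\sum_j jn_j$. So $L$ is triangular on each
$\Pol_k$, with diagonal entries $-\langle n,\lambda\rangle$, $|n|\le k$. Each
value occurs for only finitely many $n$, because $\re\lambda_j>0$.

If $B$ is diagonalizable, we may take $Lz_j=-\lambda_jz_j$, and then $L$ is
diagonal. If not, $L$ already has a nontrivial Jordan block on the linear forms,
and $\Mg<\Ma$ at the corresponding eigenvalue.
\end{proof}

\begin{proposition}\label{prop:similar}
Assume \ref{H2} and let $\mu$ be full. Then
$\Lambda q(x)=\int q(x+y)\,\mu(dy)$ defines a bijection of $\Pol$, the domain of
$A_p$ contains $\Pol$, and $A_p=\Lambda^{-1}L\Lambda$ on $\Pol$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:embed}, $\Lambda$ and $P_t$ map $\Pol_k$ into itself. Since
$\Lambda-I$ lowers the degree, $\Lambda$ is invertible on $\Pol_k$. By
\eqref{eq:mehler} and \eqref{eq:invariance},
\[
 \Lambda P_tq(x)=\iint q(e^{tB}x+e^{tB}y+y')\,\mu(dy)\mu_t(dy')
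 =(\Lambda q)(e^{tB}x).
\]
Thus $P_t=\Lambda^{-1}e^{tL}\Lambda$ on the finite-dimensional space $\Pol_k$.
Differentiate at $t=0$.
\end{proof}

\section{Proofs of Theorem~\ref{thm:spectrum} and Theorem~\ref{thm:mult}}
\label{sec:proofs}

\subsection{Approximation of $P_tf$ by polynomials}

Here and below, $\dist$ is the distance in $\Lp^1(\mu)$.

\begin{proposition}\label{prop:approx}
Assume \ref{H2} and \ref{H4}. For each $k\ge1$ there is a constant $C$ such that
\[
 \dist(P_tf,\Pol_{k-1})\le C\,\|e^{tB}\|^{k/p'}\,\|f\|_p
 \qquad\text{for all } f\in\Lp^p(\mu),\ t\ge1 .
\]
\end{proposition}

\begin{proof}
Let $\|f\|_p=1$ and $\delta=\|e^{tB}\|$. For $R>0$ write $f=u+v$ with
$u=f\mathbf 1_{\{|f|\le R\}}$. The large part satisfies
\[
 \|P_tv\|_1\le\|v\|_1\le R^{1-p}.
\]
For the bounded part, \eqref{eq:mehler} and \eqref{eq:factor} give
$P_tu(x)=U(e^{tB}x)$, where
\[
 U(z)=\iint u(y+y')\,g(y-z)\,dy\,\rho_t(dy').
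\]
Derivatives fall on $g$, so $U$ is smooth and
$|\partial^nU|\le R\int|\partial^ng|\,dy$ for every multi-index $n$. If
$T\in\Pol_{k-1}$ is the Taylor polynomial of $U$ at the origin, it follows that
\[
 |P_tu(x)-T(e^{tB}x)|\le CR\,\delta^k|x|^k,
\]
with $C$ depending only on $g$ and $k$. Since $|x|^k$ is $\mu$-integrable,
\[
 \dist(P_tf,\Pol_{k-1})\le CR\,\delta^k+R^{1-p}.
\]
Take $R=\delta^{-k/p}$.
\end{proof}

\subsection{Generalized eigenfunctions of $A_p$}

\begin{proposition}\label{prop:poly}
Under \ref{H2} and \ref{H4}, every generalized eigenfunction of $A_p$ is a
polynomial.
\end{proposition}

\begin{proof}
Let $(A_p-\theta)^rf=0$. The $r$-th derivative of $t\mapsto e^{-\theta t}P_tf$
is $e^{-\theta t}P_t(A_p-\theta)^rf=0$, so
\begin{equation}\label{eq:jordan}
 e^{-\theta t}P_tf=\sum_{j<r}\frac{t^j}{j!}\,(A_p-\theta)^jf .
\end{equation}
Choose $k\ge1$ with $\omega k/p'>-\re\theta$. The subspace $\Pol_{k-1}$ is
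finite dimensional, hence closed, so $\Lp^1(\mu)/\Pol_{k-1}$ is a normed space.
In this quotient, \eqref{eq:jordan} is a polynomial in $t$ which, by
Proposition~\ref{prop:approx}, tends to zero as $t\to\infty$. It therefore
vanishes identically. At $t=0$ this says that $f\in\Pol_{k-1}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:spectrum}(1),(3) and
Theorem~\ref{thm:mult}]
Part (1) follows from Proposition~\ref{prop:similar} and Lemma~\ref{lem:L}.
Under \ref{H2} and \ref{H4}, Proposition~\ref{prop:poly} places
$\ker(A_p-\theta)^r$ inside $\Pol$. Proposition~\ref{prop:similar} then gives
\begin{equation}\label{eq:kernels}
 \ker(A_p-\theta)^r=\Lambda^{-1}\ker(L-\theta)^r
 \qquad\text{for all }\theta\in\C,\ r\ge1 .
\end{equation}
All remaining assertions are now read off from Lemma~\ref{lem:L}.
\end{proof}

\subsection{The spectrum without moments}

\begin{proof}[Proof of Theorem~\ref{thm:spectrum}(2)]
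Let $\theta=-\langle n,\lambda\rangle$. Pick nonzero vectors $v_j\in\C^d$, not
necessarily independent, with $Bv_j=-\lambda_jv_j$, and set
\[
 D^n=\prod_j\langle v_j,\nabla\rangle^{n_j},\qquad
 s(\xi)=\prod_j\bigl(\ii\langle v_j,\xi\rangle\bigr)^{n_j}.
\]
Then $D^ne_\xi=s(\xi)e_\xi$ and $s(e^{tB^*}\xi)=e^{\theta t}s(\xi)$. The
function $H=(-1)^{|n|}D^ng/g$ is a polynomial. Define
\[
 \ell_n(f)=\iint f(x+y)\,H(x)\,\gamma(dx)\rho_\infty(dy).
\]
By \eqref{eq:factor} and H\"older's inequality,
$|\ell_n(f)|\le\|H\|_{\Lp^{p'}(\gamma)}\|f\|_p$. Integration by parts in $x$
gives $\ell_n(e_\xi)=s(\xi)\widehat\mu(\xi)$. Since $s\not\equiv0$ and
$\widehat\mu$ has no zeros, $\ell_n\ne0$. By \eqref{eq:mehler} and
\eqref{eq:invariance},
\[
 \ell_n(P_te_\xi)
 =\widehat\mu_t(\xi)\,s(e^{tB^*}\xi)\,\widehat\mu(e^{tB^*}\xi)
 =e^{\theta t}\ell_n(e_\xi).
\]
Trigonometric polynomials are dense in $\Lp^p(\mu)$, so
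$\ell_n\circ P_t=e^{\theta t}\ell_n$. Hence $\ell_n$ annihilates the range of
$A_p-\theta$, and $\theta\in\sigma(A_p)$.
\end{proof}

This completes the proofs of Theorems~\ref{thm:spectrum} and~\ref{thm:mult}.

\begin{remark}
Assume \ref{H2} and \ref{H4}, and let $B$ be diagonalizable. Take
$Lz_j=-\lambda_jz_j$ and let $(v_j)$ be the dual basis. The polynomials
$\Lambda^{-1}z^n$ are eigenfunctions of $A_p$ and form a basis of $\Pol$. For
$q\in\Pol$, integration by parts gives
$\ell_m(q)=\int D^mq\,d\mu=(D^m\Lambda q)(0)$. Hence
$\ell_m(\Lambda^{-1}z^n)=n!\,\delta_{mn}$. Up to normalization, this is the
biorthogonal system of \cite[\S4.3]{Sarkar}.
\end{remark}

\begin{remark}
The exponent $k/p'$ in Proposition~\ref{prop:approx} tends to zero as $p\to1$.
Some such loss is unavoidable: for $p=1$ and $\Pi=0$, every point of the open
left half-plane is an eigenvalue \cite[Theorem 5.1]{MPP}.
\end{remark}

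\section{Proof of Theorem~\ref{thm:HW}}\label{sec:HW}

This section is not needed for Theorems~\ref{thm:spectrum} and~\ref{thm:mult}.
We assume \ref{H2} and \ref{H3}, and write $\mu(x)$ for the density of $\mu$.
The factorization \eqref{eq:factor} is no longer available, so we prove a weak
form of Proposition~\ref{prop:approx} on the Fourier side.

\begin{lemma}\label{lem:weak}
Let $k\ge1$, and let $h$ be a trigonometric polynomial with $\int hq\,d\mu=0$
for all $q\in\Pol_{k-1}$. There is a constant $C$, depending on $h$, such that
\[
 \Bigl|\int h\,P_tf\,d\mu\Bigr|\le C\,\|e^{tB}\|^{k/(2p')}\,\|f\|_p
 \qquad\text{for all } f\in\Lp^p(\mu),\ t\ge0 .
\]
\end{lemma}

\begin{proof}
The even function
\[
 \psi(\xi)=-\log|\widehat\mu(\xi)|
 =\tfrac12\langle\Sigma_\infty\xi,\xi\rangle
  +\tfrac12\int|1-e_\xi(y)|^2\,\Pi_\infty(dy)
\]
satisfies the classical inequality $\psi(a+b)\le2\psi(a)+2\psi(b)$, as one sees
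term by term. Taking $a=\eta+\zeta$ and $b=-\zeta$ gives
\[
 |\widehat\mu(\eta+\zeta)|\le e^{\psi(\zeta)}|\widehat\mu(\eta)|^{1/2}.
\]
The function $\phi(\eta)=\int he_\eta\,d\mu$ is a finite combination of
translates of $\widehat\mu$, so $|\phi|\le C|\widehat\mu|^{1/2}$. Also
$|\phi(\eta)|\le C|\eta|^k$, because the Taylor polynomial of $e_\eta$ of degree
$k-1$ contributes nothing to the integral. Use the first bound for $|\eta|>1$.
Use the second for $|\eta|\le1$, where $|\widehat\mu|$ is bounded below. This
yields
\[
 |\phi(\eta)|\le C|\eta|^k|\widehat\mu(\eta)|^{1/2}.
\]

By invariance, the complex measure $E\mapsto\int h\,P_t\mathbf 1_E\,d\mu$ has a
Lebesgue density $w_t$ with $|w_t(x)|\le\mu(x)\sup|h|$ almost everywhere, and
$\int h\,P_tf\,d\mu=\int fw_t\,dx$. Put $\delta=\|e^{tB}\|$. Using
$|\widehat\mu_t|\le|\widehat\mu_t|^{1/2}$ and \eqref{eq:invariance}, we get
\[
 \Bigl|\int e_\xi w_t\,dx\Bigr|
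 =|\widehat\mu_t(\xi)\,\phi(e^{tB^*}\xi)|
 \le C\delta^k|\xi|^k|\widehat\mu(\xi)|^{1/2}.
\]
The right side is integrable by \ref{H3}, so Fourier inversion gives
$|w_t|\le C\delta^k$ almost everywhere. The geometric mean of our two bounds on
$w_t$ is $|w_t(x)|\le C\delta^{k/2}\mu(x)^{1/2}$. By the Cauchy--Schwarz
inequality and Lemma~\ref{lem:embed},
\[
 \Bigl(\int\mu(x)^{1/2}dx\Bigr)^2
 \le\int(1+|x|)^{d+1}\mu(dx)\int(1+|x|)^{-d-1}dx<\infty .
\]
Hence $\int|w_t|\,dx\le C\delta^{k/2}$, and H\"older's inequality gives
\[
 \Bigl|\int fw_t\,dx\Bigr|
 \le\Bigl(\int|f|^p|w_t|\,dx\Bigr)^{1/p}\Bigl(\int|w_t|\,dx\Bigr)^{1/p'}
 \le C\|f\|_p\,\delta^{k/(2p')}. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:HW}]
Let $(A_p-\theta)^rf=0$, and choose $k\ge1$ with $\omega k/(2p')>-\re\theta$.
For $h$ as in Lemma~\ref{lem:weak}, the function
$e^{-\theta t}\int h\,P_tf\,d\mu$ is a polynomial in $t$ by \eqref{eq:jordan},
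and it tends to zero as $t\to\infty$. Hence $\int hf\,d\mu=0$.

On the space of trigonometric polynomials, the functional
$h\mapsto\int hf\,d\mu$ thus vanishes on the common kernel of the finitely many
functionals $h\mapsto\int h\,x^n\,d\mu$, $|n|<k$. It is therefore a linear
combination of them. This means that for some $q\in\Pol_{k-1}$ the finite
measure $(f-q)\mu$ has zero Fourier transform, so $f=q$ in $\Lp^p(\mu)$.

All generalized eigenfunctions are thus polynomials. Since $\mu$ is full,
Proposition~\ref{prop:similar} gives \eqref{eq:kernels}, and Lemma~\ref{lem:L}
finishes the proof.
\end{proof}

\begin{thebibliography}{9}

\bibitem{BP}
C.~Bandt and H.~Pe\~na, \emph{Polynomial approximation of self-similar measures
and the spectrum of the transfer operator}, arXiv:1512.02049.

\bibitem{CCS}
V.~Casarino, P.~Ciatti and P.~Sj\"ogren, \emph{On the orthogonality of
generalized eigenspaces for the Ornstein--Uhlenbeck operator},
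arXiv:2103.09698.

\bibitem{Kuhn}
F.~K\"uhn, \emph{A Liouville theorem for L\'evy generators}, arXiv:2001.02528.

\bibitem{MPP}
G.~Metafune, D.~Pallara and E.~Priola, \emph{Spectrum of Ornstein--Uhlenbeck
operators in $L^p$ spaces with respect to invariant measures}, J. Funct. Anal.
\textbf{196} (2002), 40--60.

\bibitem{vN}
J.~van Neerven, \emph{Second quantization and the $L^p$-spectrum of nonsymmetric
Ornstein--Uhlenbeck operators}, arXiv:math-ph/0509057.

\bibitem{Sarkar}
R.~Sarkar, \emph{Spectral theory for non-local Ornstein--Uhlenbeck operators},
arXiv:2502.15183.

\bibitem{Sato}
K.~Sato, \emph{L\'evy Processes and Infinitely Divisible Distributions},
Cambridge University Press, 1999.

\bibitem{SY}
K.~Sato and M.~Yamazato, \emph{Operator-selfdecomposable distributions as limit
distributions of processes of Ornstein--Uhlenbeck type}, Stochastic Process.
Appl. \textbf{17} (1984), 73--100.

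\end{thebibliography}

\end{document}
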